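\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[utf8]{inputenc} \usepackage[T1]{fontenc} \usepackage{lmodern}
\usepackage{hyperref}
\usepackage{enumitem}

\title[Almost reducibility in higher dimensions]{The almost reducibility problem for non-spreading homeomorphisms in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}} \newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}} \newcommand{\IT}{\mathbb{T}}
\newcommand{\set}[1]{\left\{#1\right\}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\lk}{\operatorname{lk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
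\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{theoremi}{Theorem}
\renewcommand*{\thetheoremi}{\Alph{theoremi}}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{defie}{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem*{notae}{Notation}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
We study when a homeomorphism of a compact manifold can be conjugated arbitrarily close to an isometry.
For orientable aspherical surfaces, theorems of Kwapisz, B\'eguin--Crovisier--Le Roux--Patou and Militon, together with a conjecture of Militon, single out linear spreading in the universal cover as the only obstruction.
We show that this principle is false in every dimension $d\geq 3$.
Every compact smooth $d$-manifold with infinite fundamental group carries a smooth volume-preserving flow whose orbits are uniformly bounded in the universal cover, but whose non-trivial time maps have no conjugates near the identity.
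For $d\geq 4$ these maps are distorted.
On the $d$-torus we obtain, for each rational rotation vector, a smooth pseudo-rotation which has no conjugates near a translation and violates the analog of Kwapisz's free curve theorem.
Finally, we exhibit diffeomorphisms whose product with a circle rotation is almost reducible precisely when the angle is irrational.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents


\section*{Introduction}

One of the oldest aims of dynamics is to recognize when a transformation is a rigid motion written in unfamiliar coordinates.
Poincar\'e's rotation number attaches a rotation to each orientation-preserving homeomorphism of the circle, and although the two need not be conjugate, the homeomorphism always has a sequence of conjugates converging to that rotation; see \cite[Section 1]{Militon18}.
This weak form of linearization is known as almost reducibility.
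It has been studied for cocycles \cite{BochiNavas15, Bochi15}, for diffeomorphisms of one-manifolds \cite{EynardMiliton25, EynardNavas26}, and for homeomorphisms of surfaces.
Many of the results follow the same pattern:\ some subadditive quantity must grow sublinearly along the iterates, and the difficulty lies in proving that this is sufficient.
For homeomorphisms, the quantity in question is measured in the universal cover.

\begin{defie}
Let $M$ be a compact connected Riemannian manifold, and let $\Homeo_0(M)$ be the group of homeomorphisms isotopic to the identity.
An element $f\in\Homeo_0(M)$ is called \emph{non-spreading}, if a lift $\tilde f$ to the universal cover $\tilde M$ satisfies
\[
\lim_{n\to\infty}\ \frac1n\diam\big(\tilde f^n(K)\big)=0
\]
for every compact set $K\subseteq\tilde M$.
It is called \emph{almost reducible}, if there are $h_n\in\Homeo_0(M)$ such that $h_nfh_n^{-1}$ converges uniformly to an isometry, and \emph{almost trivial}, if this isometry can be taken to be the identity.
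\end{defie}

An almost trivial homeomorphism is non-spreading.
On the flat torus $\IT^d$, the non-spreading homeomorphisms are the \emph{pseudo-rotations}, that is, those with a lift $F$ for which $\frac1n(F^n-\id)$ converges uniformly to a constant vector $\alpha$.
The averages $\frac1n\sum_{i<n}(F^i-i\alpha)$ then descend to continuous maps of the torus which intertwine $f$ with the translation $R_\alpha$ up to an arbitrarily small error.
The problem is to achieve the same with a homeomorphism.

In dimension two this has been done in many cases.
Kwapisz \cite{Kwapisz03} proved that a $C^1$ pseudo-rotation of $\IT^2$ with totally irrational rotation vector is almost reducible.
B\'eguin, Crovisier, Le Roux and Patou \cite{BCLP04} proved the same for irrational pseudo-rotations of the closed annulus.
Militon \cite{Militon18} removed the irrationality assumption from the latter theorem.
He also showed that on a compact orientable surface with non-empty boundary, other than the disc and the annulus, every non-spreading homeomorphism is almost trivial.
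He conjectured that every pseudo-rotation of $\IT^2$, rational or not, is almost reducible, and that every non-spreading homeomorphism of a closed surface of higher genus is almost trivial; see \cite[Section 1]{Militon18} and the problem list \cite{NarimanYazdi25}.

All of these proofs depend on cutting and pasting in low dimensions, and Militon's conjecture is formulated for surfaces only.
The question makes sense in any dimension, however, and as far as we know it has not been decided for a single closed aspherical manifold of dimension at least three.
Our first main result answers it in the negative for all smooth ones at once.

\begin{theoremi} \label{Theorem-A}
Let $M$ be a compact connected smooth manifold of dimension $d\geq 3$ with infinite fundamental group, and let $\mu$ be a smooth volume on $M$.
Then there is a smooth $\mu$-preserving flow $\phi$ on $M$ with the following properties:
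\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*]
\item The orbits of the lifted flow on $\tilde M$ have uniformly bounded diameter. In particular, every $\phi_t$ is non-spreading.
\item For $t\neq 0$, the identity is not in the closure of the conjugacy class of $\phi_t$ in $\Homeo(M)$.
\item If $d\geq 4$, then $\phi$ is the product of two commuting smooth flows, each of which is supported in a ball.
\end{enumerate}
\end{theoremi}

Part (iii) shows that the obstruction is not one of growth.
The fragmentation norm, which governs the large-scale geometry of $\Homeo_0(M)$ by the work of Mann--Rosendal \cite{MannRosendal18}, is bounded along the whole flow.
Hence every $\phi_t$ is a distortion element of $\Homeo_0(M)$ by \cite[Theorem 2.5]{Militon14}.
On orientable surfaces with boundary, by contrast, distortion and almost reducibility are equivalent \cite{Militon18}.
Note also that each of the two commuting factors in (iii) is almost trivial.

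The flow is constructed in the second section.
It twists a neighborhood of a null-homotopic submanifold of codimension two, whose lift is linked with one of its deck translates.
In the third section we detect this linking by counting the coincidences between a deck transformation and a homotopy from the identity to $\phi_t$.
This count is in the spirit of one-parameter Nielsen theory \cite{GeogheganNicas94} and of Le Roux's index for Brouwer homeomorphisms \cite{LeRoux17}.
Combined with classical arguments, it also settles the problem for the remaining closed manifolds in the following sense:\ in dimension at least three, the spheres are the only ones on which every non-spreading diffeomorphism fixing an open set is almost trivial; see Corollary \ref{cor:spheres}.

The fourth section is about tori.
A central tool in dimension two is the free curve theorem, due to Kwapisz \cite{Kwapisz02} for diffeomorphisms and to \cite{BCLP04} for homeomorphisms.
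It says that if the first coordinate of the rotation set of $f\in\Homeo_0(\IT^2)$ lies between two Farey neighbors $p/q$ and $p'/q'$, then some essential simple closed curve is disjoint from its first $q+q'-1$ iterates.
In particular, each pseudo-rotation of $\IT^2$ whose rotation vector is not integral displaces an essential simple closed curve.
Our second main result shows that even this much is lost in higher dimensions.

\begin{theoremi} \label{Theorem-B}
Let $d\geq 3$ and $\alpha\in\IQ^d$.
Then there is a smooth volume-preserving diffeomorphism $f$ of $\IT^d$, isotopic to the identity, with a lift $F$ satisfying
\[
\sup_{n\in\IZ}\ \sup_{x\in\IR^d}\ |F^n(x)-x-n\alpha|<\infty,
\]
and with the following properties:
\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*]
\item The closure of the conjugacy class of $f$ in $\Homeo(\IT^d)$ contains no isometry.
\item If $T$ is the image of $\set{0}\times\IT^{d-1}$ under any homeomorphism of $\IT^d$, then $f(T)\cap T\neq\emptyset$.
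\end{enumerate}
\end{theoremi}

The proof uses a second obstruction, of minimax type, which has the advantage of persisting after multiplication by a circle.
Both obstructions rely on periodic points.
In the fifth section we show that this reflects a real feature of the examples.
Berg's technique \cite{Berg75}, in the continuous form used by Kishimoto \cite{Kishimoto96} and Szab\'o \cite{Szabo21} for flows on $\mathrm{C}^*$-algebras, allows us to undo the twisting as soon as an irrational rotation is running alongside it.
This leads to our third main result.

\begin{theoremi} \label{Theorem-C}
For every $d\geq 4$ there is a smooth volume-preserving pseudo-rotation $f$ of $\IT^d$ with the following property.
For $\beta\in\IR$, the pseudo-rotation $f\times R_\beta$ of $\IT^{d+1}$ is almost reducible if and only if $\beta$ is irrational.
\end{theoremi}

We stress that all of our counterexamples have periodic points.
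We do not decide whether a pseudo-rotation of $\IT^d$ with rotation vector outside $\IQ^d$ must be almost reducible when $d\geq 3$.
In particular, the higher-dimensional analog of \cite{Kwapisz03} for totally irrational vectors remains open.
We return to this at the end of the paper.


\section{Preliminaries}

\begin{notae}
Throughout, $M$ is a compact connected smooth manifold of dimension $d$, possibly with boundary, equipped with a Riemannian distance.
We identify $\pi_1(M)$ with the group of deck transformations of $\tilde M$.
A \emph{volume} is a smooth positive density.
A \emph{ball} in $M$ is the image of a smooth embedding of the closed unit ball of $\IR^d$ into the interior of $M$.
We write $\IT=\IR/\IZ$, we give $\IT^d$ its flat metric, and we denote by $D$ the closed unit disc in $\IR^2$.

For continuous maps $f,g: M\to M$ we put $\dist(f,g)=\max_x\dist(f(x),g(x))$.
This metric is right-invariant, meaning that $\dist(fh,gh)=\dist(f,g)$ for all $h\in\Homeo(M)$.
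Consequently
\begin{equation} \label{eq:powers}
\dist(f^n,\id)\leq |n|\cdot\dist(f,\id) \quad\text{for all } f\in\Homeo(M),\ n\in\IZ.
\end{equation}
\end{notae}

The next lemma extracts a conjugacy-invariant property from closeness to the identity.

\begin{lemma} \label{lem:small}
There is a constant $\eps(M)>0$ with the following property.
Let $f,h\in\Homeo(M)$ satisfy $\dist(hfh^{-1},\id)<\eps(M)$.
Then there is a homotopy $(K_s)_{s\in[0,1]}$ from $\id$ to $f$ such that
\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*]
\item $K_s(x)=x$ for all $s$, whenever $f(x)=x$;
\item the lift $\tilde K_s: \tilde M\to\tilde M$ with $\tilde K_0=\id$ satisfies $\tilde K_s(x)\neq\gamma x$ for all $s\in[0,1]$, all $x\in\tilde M$ and all $\gamma\in\pi_1(M)\setminus\set{1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Embed $M$ in a Euclidean space, and let $R$ be a retraction of a neighborhood onto $M$.
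If $\eps(M)$ is small enough and $\dist(x,y)<\eps(M)$, then the path $\lambda_s(x,y)=R\big((1-s)x+sy\big)$ is defined and lies in a simply connected open subset of $M$.
Put
\[
K_s(x)=h^{-1}\big(\lambda_s(h(x),hf(x))\big).
\]
Then (i) is clear.
Each path $s\mapsto K_s(x)$ lies in a simply connected open set, so each of its lifts stays in a single sheet over that set.
This gives (ii).
\end{proof}

\begin{lemma} \label{lem:torus}
Let $f\in\Homeo_0(\IT^d)$.
\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*]
\item Suppose that $f^q$ has a fixed point, and that $h_nfh_n^{-1}$ converges to an isometry for some $h_n\in\Homeo(\IT^d)$. Then $h_nf^qh_n^{-1}\to\id$.
\item Suppose that $\dist(f,\id)<\frac12$. If a lift of $f$ to a connected cover of $\IT^d$ has a fixed point, then it moves every point by less than $\frac12$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): The limit is homotopic to the identity, so it is a translation.
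Its $q$-th power is a uniform limit of maps with fixed points, so it has a fixed point and is therefore the identity.

(ii): Lifting the geodesic homotopy from $\id$ to $f$ produces a lift of $f$ which moves every point by less than $\frac12$, and which fixes every point lying over a fixed point of $f$.
Any lift with a fixed point agrees with this one at that point, and hence everywhere.
\end{proof}


\section{Twist flows}

In this section we construct the flows from which all three main results are derived.
We fix $d\geq 3$ and write $\IR^d=\IR^2\times\IR^{d-2}$ and $e=(1,0,\dots,0)$.
Let $S$ be the unit sphere of $\IR^{d-2}$, which consists of two points if $d=3$, and fix $v\in S$.

\begin{nota} \label{nota:model}
Let $c: \IT\to\IR^2$ be the circle $c(\theta)=2^{-1/2}(\cos 2\pi\theta,\sin 2\pi\theta)$.
It is disjoint from its translate by $(n,0)$ for $|n|\geq 2$.
It meets its translate by $(1,0)$ transversally in two points, namely
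\begin{equation} \label{eq:crossings}
c(\theta')-c(\theta)=(1,0) \quad\Longleftrightarrow\quad (\theta',\theta)=(\tfrac18,\tfrac38)\ \text{ or }\ (\theta',\theta)=(\tfrac78,\tfrac58).
\end{equation}
Choose smooth maps $r: \IT\to(0,\infty)$ and $m: \IT\to\IR^{d-2}$ with
\begin{equation} \label{eq:spheres}
\begin{aligned}
&r(\tfrac18)=2, && r(\tfrac38)=r(\tfrac58)=r(\tfrac78)=1,\\
&m(\tfrac78)=3v,\qquad && m(\tfrac18)=m(\tfrac38)=m(\tfrac58)=0.
\end{aligned}
\end{equation}
Consider the embedding
\[
\iota: \IT\times\IR^{d-2}\to\IR^d,\quad \iota(\theta,p)=\big(c(\theta),\ m(\theta)+r(\theta)p\big).
\]
We put $W=\iota\big(\IT\times\set{|p|\leq 1}\big)$ and $B=\partial W=\iota(\IT\times S)$, and we fix an orientation of $W$.
For $p\in S$, let $O_p=\iota(\IT\times\set{p})\subseteq B$, oriented by the parameter $\theta$.
\end{nota}

Thus $B$ is swept out by a round sphere which travels along $c$.
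At the first crossing in \eqref{eq:crossings} the two spheres are nested, and at the second they lie side by side.
For $d=4$ this is the way in which ribbon tori are associated to virtual link diagrams; cf.\ \cite{Satoh00}.

\begin{lemma} \label{lem:model}
The following statements hold:
\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*]
\item $B\cap(B+ne)=\emptyset$ for all $n\in\IZ\setminus\set{0}$.
\item For each $p\in S$, the circle $O_p+e$ meets $W$ in exactly one point. The intersection is transversal, and its sign does not depend on $p$.
\item The map
\[
G: \IT\times\IT\times S\to S^{d-1},\quad G(\theta',\theta,p)=\frac{\iota(\theta',p)-\iota(\theta,p)-e}{|\iota(\theta',p)-\iota(\theta,p)-e|}
\]
has odd degree.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): We only need to consider $n=1$ and the two crossings \eqref{eq:crossings}.
By \eqref{eq:spheres}, the relevant spheres are $2S$ and $S$ at the first one, and $3v+S$ and $S$ at the second.
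In both cases they are disjoint.

(ii): Suppose that $\iota(\theta,p)+e=\iota(\theta',u)$ with $|u|\leq 1$.
At the first crossing this means $p=2u$, which has exactly one solution.
At the second it means $p=3v+u$, which has none.
The tangent space of $W$ at $\iota(\theta',u)$ is $\IR c'(\theta')\times\IR^{d-2}$.
So the intersection is transversal, and its sign is determined by that of $\det\big(c'(\tfrac18),c'(\tfrac38)\big)$.

(iii): The numerator of $G$ is
\[
\Big( c(\theta')-c(\theta)-(1,0),\ \ m(\theta')-m(\theta)+\big(r(\theta')-r(\theta)\big)p \Big).
\]
Its first component vanishes only at the two crossings, where the second component equals $p$ and $3v$, respectively.
Hence $(0,-v)\in S^{d-1}$ has the single preimage $(\frac18,\frac38,-v)$.
The derivative of $G$ at this point is block triangular.
One diagonal block is the derivative of $(\theta',\theta)\mapsto c(\theta')-c(\theta)$, which is invertible by transversality, and the other is the identity of $v^\perp$.
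So $(0,-v)$ is a regular value with exactly one preimage.
\end{proof}

\begin{nota} \label{nota:tube}
Let $V=\IR^d/\IZ e\cong\IT\times\IR^{d-1}$.
A \emph{tube} in $M$ is a smooth embedding $j$ of $V$ into the interior of $M$.
We also write $j$ for the induced map $\IR^d\to M$, and we choose a lift $\tilde\jmath: \IR^d\to\tilde M$.
Then $\tilde\jmath(x+e)=\gamma\tilde\jmath(x)$ for some $\gamma\in\pi_1(M)$, and we say that the tube \emph{represents} $\gamma$.
Since $d\geq 3$, loops in general position are embedded and disjoint.
Hence any finitely many orientation-preserving elements of $\pi_1(M)$ are represented by pairwise disjoint tubes.

Now let $j$ be a tube and $\mu$ a volume on $M$.
We choose a smooth embedding
\[
E: \IT\times S\times D\to\IR^d \quad\text{with}\quad E(\theta,p,0)=\iota(\theta,p),
\]
such that $E^*j^*\mu$ is a constant multiple of the product volume, and such that the image $N$ of $E$ satisfies
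\begin{equation} \label{eq:N}
N\subseteq\set{|x_1|<1} \quad\text{and}\quad N\cap(N+ne)=\emptyset \ \text{ for all } n\in\IZ\setminus\set{0}.
\end{equation}
To obtain $E$, start from the map
\[
(\theta,p,y_1,y_2)\mapsto\big( (1+y_1)c(\theta),\ m(\theta)+(r(\theta)+y_2)p \big),
\]
which is an embedding near $y=0$.
It pulls $j^*\mu$ back to $J$ times the product volume, for some positive function $J$.
Replace the coordinate $y_2$ by $\int_0^{y_2}J(\theta,p,y_1,s)\,ds$, restrict to a small disc in the new coordinates, and rescale that disc to $D$.
By Lemma \ref{lem:model}(i), condition \eqref{eq:N} holds if the disc is small enough.
\end{nota}

\begin{defi} \label{def:twist}
Fix a smooth function $\rho: D\to[0,1]$ with $\rho(0)=1$ which vanishes near $\partial D$.
Let $\Phi$ be the flow on $\IR^d$ which commutes with translation by $e$, is the identity outside $N+\IZ e$, and is given on $N$ by
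\[
\Phi_t\big(E(\theta,p,y)\big)=E\big(\theta+t\rho(y),p,y\big).
\]
The \emph{twist flow} along the tube $j$ is the flow $\phi$ on $M$ which satisfies $\phi_t\circ j=j\circ\Phi_t$ and is the identity outside $j(N)$.
We denote by $\tilde\phi$ the lifted flow on $\tilde M$.
\end{defi}

\begin{nota} \label{nota:X}
Given $t\geq 1$, choose a radial segment $y: [0,1]\to D$ with $\rho(y(0))=0$ and $\rho(y(1))=1/t$.
We put
\[
X=E\big(\IT\times S\times y([0,1])\big),\qquad \partial_iX=E\big(\IT\times S\times\set{y(i)}\big)\quad\text{for } i=0,1.
\]
Then $X$ is a compact $\Phi$-invariant hypersurface with boundary $\partial_0X\cup\partial_1X$.
During the time interval $[0,t]$, the points of $\partial_0X$ stay at rest and those of $\partial_1X$ make one full turn.
In particular, $\Phi_t$ fixes $\partial X$ pointwise.
\end{nota}

\begin{lemma} \label{lem:twist}
Every twist flow $\phi$ is smooth and preserves $\mu$, and the orbits of $\tilde\phi$ have uniformly bounded diameter.
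If $d\geq 4$, then $\phi_t=\phi^+_t\phi^-_t$ for two commuting smooth flows $\phi^\pm$, each of which is supported in a ball.
\end{lemma}
\begin{proof}
In the coordinates $E$, the flow is a shear and preserves the product volume.
Each non-constant orbit of $\tilde\phi$ lies in a deck translate of the compact set $\tilde\jmath(N)$.
This proves the first statement.

If $d\geq 4$, then $S$ has positive dimension, and it is covered by the interiors of two closed discs $P_\pm$.
Let $\chi_\pm$ be a subordinate smooth partition of unity.
Define $\phi^\pm$ as in Definition \ref{def:twist}, with $\rho(y)\chi_\pm(p)$ in place of $\rho(y)$.
These flows commute and their product is $\phi$.

The support of $\phi^\pm$ lies in $U_\pm=jE(\IT\times P_\pm\times D)$, which is an embedded product of a circle and a $(d-1)$-disc.
Its core circle is null-homotopic in $M$, because it factors through $\IR^d$.
In dimension at least four, homotopic embeddings of a circle are isotopic by general position.
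By the isotopy extension theorem \cite[Chapter 8]{Hirsch76}, the core therefore lies in the interior of a ball.
Shrinking $U_\pm$ radially towards its core and extending the isotopy once more, we find a diffeomorphism of $M$ which carries $U_\pm$ into this ball.
Hence $U_\pm$ lies in a ball.
\end{proof}


\section{The coincidence obstruction}

Here we prove that the time maps of suitable twist flows stay a definite distance away from the identity under all conjugations.
The idea is to compare the homotopy supplied by Lemma \ref{lem:small} with the straight-line homotopy in the tube.

\subsection{Coincidence numbers}

We use intersection theory modulo $2$ in the following standard form.
Let $Y$ be a connected $d$-manifold without boundary, let $Q$ be a compact $d$-manifold, and let $a,b: Q\to Y$ be continuous maps with $a(x)\neq b(x)$ for all $x\in\partial Q$.
The \emph{coincidence number} $I(a,b)\in\IZ/2$ is obtained by pulling back the Thom class of the diagonal in $Y\times Y$ along $(a,b)$, and evaluating it on the fundamental class of $(Q,\partial Q)$.

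This number vanishes if $a$ and $b$ have no coincidences.
It is invariant under homotopies without coincidences on $\partial Q$, and it is additive when manifolds are glued along their boundaries.
If $Q$ is closed and $b$ is constant, then it is the degree of $a$ modulo $2$, which is zero when $Y$ is not compact.
If $Y=\IR^d$, then it is the degree modulo $2$ of the map $\frac{a-b}{|a-b|}: \partial Q\to S^{d-1}$.

\begin{theorem} \label{thm:coincidence}
Suppose that $d\geq 3$ and that $\pi_1(M)$ is infinite.
Let $\phi$ be the twist flow along a tube $j$ which represents an element $\gamma$ with $\gamma^2\neq 1$.
Then
\[
\dist(h\phi_th^{-1},\id)\geq\eps(M) \quad\text{for all } t\geq 1 \text{ and } h\in\Homeo(M).
\]
\end{theorem}
\begin{proof}
Suppose that the inequality fails for some $t$ and $h$.
Let $K$ be the homotopy from $\id$ to $\phi_t$ given by Lemma \ref{lem:small}, and let $X$ be as in Notation \ref{nota:X}.
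Let $Y$ be $\tilde M$, with an open collar attached if there is a boundary.
Then $Y$ is connected and not compact.
On $Q=X\times[0,1]$ we consider the three maps into $Y$ given by
\[
a_0(x,s)=\tilde\jmath\big(x+s(\Phi_t(x)-x)\big),\quad a_1(x,s)=\tilde K_s\big(\tilde\jmath(x)\big),\quad b(x,s)=\tilde\jmath(x+e).
\]
As $b(x,s)=\gamma\tilde\jmath(x)$, Lemma \ref{lem:small}(ii) says that $a_1$ and $b$ have no coincidences.

We claim that $a_0=a_1$ on $\partial Q$.
For $s=0$ this is clear.
For $x\in\partial X$ we have $\Phi_t(x)=x$, so both maps take the value $\tilde\jmath(x)$ by Lemma \ref{lem:small}(i).
For $s=1$, both maps are lifts of $\phi_t\circ j: X\to M$.
They agree on $\partial X$, which meets every component of $X$, so they are equal.

Hence $a_0$ and $a_1$ combine to a map $a$ on the double of $Q$, and two copies of $b$ combine to a map $b'$.
The map $b'$ factors through $\IR^d$, so it is null-homotopic.
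Since $Y$ is not compact, we get
\begin{equation} \label{eq:I-zero}
I(a_0,b)=I(a_0,b)+I(a_1,b)=I(a,b')=0.
\end{equation}

Let us now compute $I(a_0,b)$ directly.
Let $n$ be the order of $\gamma$, where $n=0$ stands for infinite order.
Two points of $\IR^d$ have the same image under the local homeomorphism $\tilde\jmath$ if and only if their difference lies in $n\IZ e$.
By \eqref{eq:N}, the first coordinate of $s(\Phi_t(x)-x)-e$ lies in the interval $(-3,1)$.
As $n=0$ or $n\geq 3$, this vector belongs to $n\IZ e$ only when it is zero.
Thus $I(a_0,b)$ may be computed in $\IR^d$, and it equals the degree modulo $2$ of
\[
\partial Q\to S^{d-1},\quad (x,s)\mapsto\frac{s(\Phi_t(x)-x)-e}{|s(\Phi_t(x)-x)-e|}.
\]
This map has the constant value $-e$ outside the interior of $X\times\set{1}$.
On $X\times\set{1}$, in the coordinates $(\theta,p,u)\in\IT\times S\times[0,1]$, it is the direction of the vector
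\[
E\big(\theta+\sigma(u),p,y(u)\big)-E\big(\theta,p,y(u)\big)-e,\quad\text{where } \sigma(u)=t\rho(y(u)).
\]
By \eqref{eq:N}, a vector of the form $E(\theta',p,y)-E(\theta,p,y)-e$ is never zero, and it equals $-e$ if $\theta'=\theta$.
We may therefore shrink $y(u)$ linearly to $0$, and deform $\sigma(u)$ to $u$ while keeping $\sigma(0)=0$ and $\sigma(1)=1$.
This is a homotopy relative to $\partial X$ which ends at the map
\[
(\theta,p,u)\mapsto G(\theta+u,\theta,p).
\]
Once $u=0$ and $u=1$ are identified, $(\theta,p,u)\mapsto(\theta+u,\theta,p)$ is a homeomorphism onto $\IT\times\IT\times S$.
So Lemma \ref{lem:model}(iii) yields $I(a_0,b)=1$, which contradicts \eqref{eq:I-zero}.
\end{proof}

\subsection{Proof of Theorem \ref{Theorem-A}}

It remains to choose the tube.

\begin{proof}[Proof of Theorem {\em\ref{Theorem-A}}]
The orientation-preserving elements of $\pi_1(M)$ form a finitely generated infinite group.
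It contains an element $\gamma$ with $\gamma^2\neq 1$, since a finitely generated group of exponent two is abelian and hence finite.
Let $\phi$ be the twist flow along a tube representing $\gamma$.
Then (i) and (iii) hold by Lemma \ref{lem:twist}.
Given $t\neq 0$, choose $n\in\IZ$ with $nt\geq 1$.
By \eqref{eq:powers} and Theorem \ref{thm:coincidence}, every conjugate of $\phi_t$ has distance at least $\eps(M)/|n|$ from the identity.
This proves (ii).
\end{proof}

\subsection{Finite fundamental groups}

When $\pi_1(M)$ is finite, the non-spreading condition is empty, and the classical device of pushing a submanifold along a loop of embeddings already provides obstructions.
Together with Theorem \ref{Theorem-A}, this gives a complete list of closed manifolds.

\begin{cor} \label{cor:spheres}
Let $M$ be a closed connected smooth manifold of dimension $d\geq 3$.
The following are equivalent:
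\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*]
\item $M$ is homeomorphic to $S^d$;
\item Every non-spreading diffeomorphism of $M$ which is isotopic to the identity and fixes a non-empty open set pointwise is almost trivial.
\end{enumerate}
\end{cor}
\begin{proof}
On $S^d$, a homeomorphism that fixes an open set is supported in a round ball, and conformal dilations shrink this ball to a point.
This shows (i)$\Rightarrow$(ii).

Assume (ii).
Twist flows fix an open set, so $\pi_1(M)$ is finite by Theorem \ref{Theorem-A} and its proof.
Suppose that $\pi_1(M)\neq 1$.
Let $f$ be the end of an isotopy which pushes a point around an essential loop and is supported near that loop.
Then no lift of $f$ fixes all the points lying over fixed points of $f$.
But if $f$ were almost trivial, then the map $\tilde K_1$ from Lemma \ref{lem:small} would be such a lift.
Hence $M$ is simply connected.

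Suppose that $M$ is not a homotopy sphere.
By Poincar\'e duality, the least $l\geq 1$ with $H_l(M;\IZ)\neq 0$ satisfies $2\leq l\leq d/2$.
By the Hurewicz theorem, some non-zero class is represented by a map $S^l\to M$, and hence also by a map $u: \IT\times S^{l-1}\to M$.
After a homotopy, $u(0,\cdot)$ parametrizes the boundary of a small embedded $l$-disc $Z$.
Since $2(l-1)+1<d$, general position allows us to assume that $u$ is smooth and that every $u(s,\cdot)$ is an embedding.
Extend this loop of embeddings to an ambient isotopy which is supported near the image of $u$, and let $f$ be its end.
Then $f$ fixes $\partial Z$ and an open set, and the cycle $f(Z)-Z$ represents the class of $u$ up to sign.
If $f$ were almost trivial, then the homotopy from Lemma \ref{lem:small} would be stationary on $\partial Z$, and this cycle would be null-homologous.

So $M$ is a homotopy sphere.
It is homeomorphic to $S^d$ by the theorems of Smale \cite{Smale61}, Freedman \cite{Freedman82} and Perelman; see \cite{MorganTian07}.
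\end{proof}


\section{Rational pseudo-rotations}

In this section we prove Theorem \ref{Theorem-B}.
A displaced torus only gives control over one coordinate, so we need an obstruction that involves a single coordinate function.
With a view to Theorem \ref{Theorem-C}, we allow an additional circle factor.

\subsection{The linking obstruction}

Let $\Lambda\subset\IR^d$ be a lattice, where $d\geq 3$.
If a tube $j$ in $\IR^d/\Lambda$ represents $\gamma\in\Lambda\setminus\set{0}$, then $\tilde\jmath: \IR^d\to\IR^d$ is an embedding with $\tilde\jmath(x+e)=\tilde\jmath(x)+\gamma$.
The following proof is a minimax argument in the style of Lusternik--Schnirelmann.

\begin{theorem} \label{thm:linking}
Let $j$ be a tube in $\IR^d/\Lambda$ representing $\gamma\neq 0$, and let $\phi$ be a flow on $\IR^d/\Lambda$ which agrees on $j(V)$ with the twist flow along $j$.
Let $l\in\set{0,1}$, and let $g: \IR^d\times\IT^l\to\IR$ be the first coordinate of a homeomorphism of $\IR^d\times\IT^l$.
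Suppose that $g(x+\gamma,z)=g(x,z)+\Delta$ for a constant $\Delta$.
Then
\[
\sup_{x,z}\ \big|g(\tilde\phi_t(x),z)-g(x,z)\big|\geq|\Delta| \quad\text{for all } t\geq 1.
\]
\end{theorem}
\begin{proof}
Suppose that for some $t\geq 1$ the supremum is a number $\eps<|\Delta|$.
Choose $\delta>0$ with $\eps+2\delta<|\Delta|$.
Replacing $g$ by $-g$ if necessary, we may assume that $\Delta<0$.

Put $Y=\IR^d\times\IT^l$ and $n=d+l$.
For $A\subseteq\IR^d$ we write $\hat A=\tilde\jmath(A)\times\IT^l$, and we put $\hat\phi_s=\tilde\phi_s\times\id$.
We apply this notation to the sets $B$, $W$, $N$ and $X$ from the second section.
Note that $\hat N\cap(\hat N+\gamma)=\emptyset$ by \eqref{eq:N}.

\textbf{Step 1:} \emph{Linking numbers.}
The space $Y$ and all the sets $\set{g>\tau}$ are homotopy equivalent to $\IT^l$.
Since $n-2>l$, their homology vanishes in degrees $n-2$ and $n-1$.
Thus, for an integral $1$-cycle $a$ and an integral $(n-2)$-cycle $b$ in $Y$ with disjoint supports, we may define $\lk(a,b)$ as the intersection number of $a$ with any chain bounded by $b$.
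It only depends on the homology class of either cycle in the complement of the other.
Moreover
\begin{equation} \label{eq:unlinked}
a\subseteq\set{g<\tau} \ \text{ and }\ b\subseteq\set{g>\tau} \quad\Longrightarrow\quad \lk(a,b)=0,
\end{equation}
because in this case $b$ bounds a chain in $\set{g>\tau}$.

Define $\xi\in H^1(\hat X;\IZ)$ by $\xi(a)=\lk(a+\gamma,\hat B)$.
Each circle in $\hat X$ along which only $\theta$ varies is homotopic in $\hat N$ to a circle $\tilde\jmath(O_p)\times\set{z}$.
We have $\hat B=\partial\hat W$, so Lemma \ref{lem:model}(ii) shows that, for a suitable orientation of $\hat W$,
\begin{equation} \label{eq:xi}
\xi \text{ takes the value } 1 \text{ on every } \theta\text{-circle in } \hat X.
\end{equation}
In particular $\xi\neq 0$.
As $\hat X$ is compact, the number
\[
\tau_0=\sup\set{\tau\in\IR \mid \xi \text{ vanishes on } \hat X\cap\set{g<\tau}}
\]
is finite.

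\textbf{Step 2:} \emph{A cycle homologous to $\hat B$ on which $g$ is large.}
Represent $\xi$ by a smooth map $\psi: \hat X\to\IT$.
On the relatively open set $\hat X\cap\set{g<\tau_0-\delta}$, this map lifts to a smooth real function.
After subtracting the product of this lift and a suitable cut-off function, we may assume that
\begin{equation} \label{eq:psi}
\psi=0 \quad\text{on } \hat X\cap\set{g\leq\tau_0-2\delta}.
\end{equation}
Define a smooth function $w: \hat X\to\IR$ by
\[
w(x)=\int_0^t\frac{d}{ds}\,\psi\big(\hat\phi_s(x)\big)\,ds.
\]
By Notation \ref{nota:X} and \eqref{eq:xi}, we have $w=0$ on $\widehat{\partial_0X}$ and $w=1$ on $\widehat{\partial_1X}$.
Furthermore $w\equiv\psi\circ\hat\phi_t-\psi$ modulo $\IZ$.
Put $\tau_1=\tau_0-2\delta-\eps$.
If $x\in\hat X$ satisfies $g(x)\leq\tau_1$, then \eqref{eq:psi} applies to both $x$ and $\hat\phi_t(x)$, and so $w(x)\in\IZ$.

Let $\Sigma$ be the preimage under $w$ of a regular value in $(0,1)$.
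Then $\Sigma$ is a closed hypersurface in $\hat X$, and by the above it is contained in $\set{g>\tau_1}$.
Together with $\widehat{\partial_0X}$ it bounds a sublevel set of $w$.
With the appropriate orientation, $\Sigma$ is therefore homologous to $\hat B$ in $\hat N$.

\textbf{Step 3:} \emph{The contradiction.}
Let $a$ be a $1$-cycle in $\hat X\cap\set{g<\tau_1+|\Delta|}$.
Then $a+\gamma$ is disjoint from $\hat N$ and contained in $\set{g<\tau_1}$.
By \eqref{eq:unlinked} we get
\[
\xi(a)=\lk(a+\gamma,\hat B)=\lk(a+\gamma,\Sigma)=0.
\]
Hence $\tau_0\geq\tau_1+|\Delta|$, which contradicts the choice of $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{Theorem-B}}

We now twist in all coordinate directions at once, in a way that commutes with the translation by $\alpha$.

\begin{proof}[Proof of Theorem {\em\ref{Theorem-B}}]
Choose $q\geq 1$ with $q\alpha\in\IZ^d$, and consider the lattice $\Lambda=\IZ^d+\IZ\alpha$.
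Let $e_1,\dots,e_d$ be the standard basis.
Choose pairwise disjoint tubes in $\IR^d/\Lambda$ which represent $\gamma_i=(q+2)e_i$ for $i=1,\dots,d$.
Let $\phi$ be the product of the corresponding twist flows with respect to Lebesgue measure.
The lifted flow $\tilde\phi$ commutes with the translations in $\Lambda$, and it is the identity on a non-empty open set.

Put $F=\tilde\phi_1+\alpha$, and let $f$ be the induced diffeomorphism of $\IT^d$.
It preserves volume and is isotopic to the identity.
We have $F^n=\tilde\phi_n+n\alpha$, so the deviations are bounded by Lemma \ref{lem:twist}.
Note also that $\tilde\phi_q$ is a lift of $f^q$ with fixed points.

Let $h\in\Homeo(\IT^d)$ be arbitrary, let $H$ be a lift, and let $g$ be the first coordinate of $H$.
Then $g(x+k)=g(x)+\lambda(k)$ for $k\in\IZ^d$, where $\lambda: \IZ^d\to\IZ$ is a non-zero homomorphism.
So $|\lambda(\gamma_i)|\geq q+2$ for some $i$.
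Consider $\Psi=H\tilde\phi_qH^{-1}$, which is a lift of $hf^qh^{-1}$ with fixed points.
Theorem \ref{thm:linking} for $l=0$ and $t=q$ gives
\begin{equation} \label{eq:large}
\sup_{x\in\IR^d}\ |\Psi(x)_1-x_1|\geq q+2.
\end{equation}

(i): By \eqref{eq:large} and Lemma \ref{lem:torus}(ii), we have $\dist(hf^qh^{-1},\id)\geq\frac12$ for all $h$.
The claim follows from Lemma \ref{lem:torus}(i).

(ii): Suppose that $T=h^{-1}(\set{0}\times\IT^{d-1})$ is disjoint from $f(T)$.
Then $hfh^{-1}$ has a lift $\Theta$ which maps the hyperplane $\set{x_1=0}$ into the slab $\set{0<x_1<1}$.
This lift commutes with integer translations, so it has bounded distance from the identity.
The connected set $\Theta^{-1}(\set{x_1\leq 0})$ misses the hyperplane and contains points with $x_1<0$, so it lies in $\set{x_1<0}$.
In the same way, $\Theta^{-1}(\set{x_1\geq 1})$ lies in $\set{x_1>0}$.
Using periodicity, we see for all $n\in\IZ$ that
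\[
n\leq x_1<n+1 \quad\Longrightarrow\quad n<\Theta(x)_1<n+2.
\]
So $\Theta$ increases the integer part $\lfloor x_1\rfloor$ by $0$ or $1$, and $\Theta^q$ increases it by an integer between $0$ and $q$.

Both $\Psi$ and $\Theta^q$ lift $hf^qh^{-1}$, so $\Psi=\Theta^q-k$ for some $k\in\IZ^d$.
Evaluating at a fixed point of $\Psi$ shows that $0\leq k_1\leq q$.
Hence $\Psi$ changes $\lfloor x_1\rfloor$ by at most $q$, and it changes $x_1$ by less than $q+1$.
This contradicts \eqref{eq:large}.
\end{proof}


\section{Products with a circle rotation}

In this last section we prove the positive half of Theorem \ref{Theorem-C}.
The only property of twist flows that enters is the splitting from Lemma \ref{lem:twist}.

\subsection{Slow flows}

We first isolate a condition which says that a long stretch of a flow admits a much shorter detour in the homeomorphism group.

\begin{defi} \label{def:slow}
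A continuous flow $\phi$ on $M$ is called \emph{slow}, if for every $\eps>0$ there are an integer $L\geq 1$ and a continuous path $\kappa: [0,L]\to\Homeo_0(M)$ such that
\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*]
\item $\kappa(0)=\id$, $\kappa(L)=\phi_L$, and $\kappa$ is homotopic with fixed endpoints to $(\phi_t)_{t\in[0,L]}$;
\item the set $\kappa([i,i+1])$ has diameter at most $\eps$ for $i=0,\dots,L-1$.
\end{enumerate}
\end{defi}

The proof of the next lemma is a variant of the argument of Mann--Rosendal that the homeomorphisms supported in a ball form a bounded group; see \cite[Section 2]{MannRosendal18}.

\begin{lemma} \label{lem:slow}
If $d\geq 4$, then every twist flow is slow.
\end{lemma}
\begin{proof}
Let $\eps>0$, and call a path in $\Homeo_0(M)$ \emph{short} if its image has diameter at most $\eps$.
First let $\psi$ be a flow which is supported in a ball $U$.
Choose an isotopy $(\eta_s)_{s\in[0,1]}$ of $M$ with $\eta_0=\id$ and $\diam\eta_1(U)\leq\eps$, and cut it into $n$ short paths.
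For any $L$, the square $(s,t)\mapsto\eta_s\psi_t$ shows that $(\psi_t)_{t\in[0,L]}$ is homotopic with fixed endpoints to the concatenation of
\[
(\eta_s)_{s\in[0,1]},\qquad (\eta_1\psi_t)_{t\in[0,L]},\qquad (\eta_{1-s}\psi_L)_{s\in[0,1]}.
\]
The middle path is short, since its members agree outside $U$ and map $U$ onto $\eta_1(U)$.
By right-invariance, the last path consists of $n$ short paths.
So $2n+1$ short paths suffice, however large $L$ may be.

Now write $\phi_t=\phi^+_t\phi^-_t$ as in Lemma \ref{lem:twist}.
The path $(\phi_t)_{t\in[0,L]}$ is homotopic with fixed endpoints to $(\phi^-_t)_{t\in[0,L]}$ followed by $(\phi^+_t\phi^-_L)_{t\in[0,L]}$.
By the above and right-invariance, it is homotopic to a concatenation of $L_0$ short paths, where $L_0$ does not depend on $L$.
We take $L=L_0$ and run through each short path in unit time.
\end{proof}

The following construction is Berg's technique \cite{Berg75} in its continuous form.
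The analogous paths of unitaries appear in \cite[Theorem 2.1]{Kishimoto96} and \cite[Section 2]{Szabo21}, and a related argument for cocycles appears in \cite{Bochi15}.

\begin{prop} \label{prop:Berg}
Let $\phi$ be a slow flow on $M$, and let $\beta$ be irrational.
Then for every $\eps>0$ there is $H\in\Homeo_0(M\times\IT)$ with
\[
\dist\big(H(\phi_1\times R_\beta)H^{-1},\ \id\times R_\beta\big)\leq 3\eps.
\]
\end{prop}
\begin{proof}
Choose $L$ and $\kappa$ as in Definition \ref{def:slow}.
Extend $\kappa$ continuously to $\IR$ by the rule $\kappa(s+L)=\kappa(s)\phi_L$.
By right-invariance, we have $\dist(\kappa(s+1),\kappa(s))\leq 2\eps$ for all $s\in\IR$.
Put
\[
\Gamma(s)=\kappa(s)\phi_{-s}.
\]
Then $\Gamma(s+L)=\Gamma(s)$, and the loop $\Gamma: \IR/L\IZ\to\Homeo_0(M)$ is null-homotopic by Definition \ref{def:slow}(i).
Since $\Gamma(s+1)\phi_1=\kappa(s+1)\phi_{-s}$, we have $\dist(\Gamma(s+1)\phi_1,\Gamma(s))\leq 2\eps$.
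By uniform continuity of $\Gamma$, there is $\delta>0$ with
\begin{equation} \label{eq:Gamma}
\dist\big(\Gamma(s+1+u)\phi_1,\ \Gamma(s)\big)\leq 3\eps \quad\text{for all } s\in\IR,\ |u|\leq\delta.
\end{equation}
As $\beta$ is irrational, we find $k\in\IZ$ and $|u|\leq\delta$ such that $Lk\beta\equiv 1+u$ modulo $L\IZ$.
Define
\[
H(x,z)=\big(\Gamma(Lkz)(x),\ z\big),\quad (x,z)\in M\times\IT.
\]
This homeomorphism is isotopic to the identity, because $\Gamma$ is null-homotopic.
Writing $s=Lkz$, we have
\[
\begin{aligned}
H\circ(\phi_1\times R_\beta)(x,z)&=\big(\Gamma(s+1+u)\phi_1(x),\ z+\beta\big),\\
(\id\times R_\beta)\circ H(x,z)&=\big(\Gamma(s)(x),\ z+\beta\big).
\end{aligned}
\]
The claim now follows from \eqref{eq:Gamma} and right-invariance.
\end{proof}

\subsection{Proof of Theorem \ref{Theorem-C}}

We combine this proposition with the linking obstruction.

\begin{proof}[Proof of Theorem {\em\ref{Theorem-C}}]
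Let $\phi$ be the twist flow along a tube in $\IT^d$ which represents $e_1$, taken with respect to Lebesgue measure, and put $f=\phi_1$.
By Lemma \ref{lem:twist}, this is a smooth volume-preserving pseudo-rotation with rotation vector zero.
If $\beta$ is irrational, then $f\times R_\beta$ is almost reducible by Lemma \ref{lem:slow} and Proposition \ref{prop:Berg}.

Suppose that $\beta=p/q$ with $q\geq 1$, and that $f\times R_\beta$ is almost reducible.
Its $q$-th power $\phi_q\times\id$ has fixed points.
By Lemma \ref{lem:torus}(i), there is $h\in\Homeo_0(\IT^{d+1})$ with
\[
\dist\big(h(\phi_q\times\id)h^{-1},\id\big)<\tfrac12.
\]
As $h$ is isotopic to the identity, it lifts to a homeomorphism $\hat h$ of $\IR^d\times\IT$ which commutes with $\IZ^d$.
So the first coordinate $g$ of $\hat h$ satisfies $g(x+e_1,z)=g(x,z)+1$.
The lift $\hat h(\tilde\phi_q\times\id)\hat h^{-1}$ has a fixed point, and Lemma \ref{lem:torus}(ii) yields
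\[
\big|g(\tilde\phi_q(x),z)-g(x,z)\big|<\tfrac12 \quad\text{for all } (x,z)\in\IR^d\times\IT.
\]
This contradicts Theorem \ref{thm:linking} for $l=1$ and $\Delta=1$.
\end{proof}

\subsection{Concluding remarks}

The proofs of Theorems \ref{thm:coincidence} and \ref{thm:linking} both need a hypersurface whose boundary consists of periodic points.
A pseudo-rotation with rotation vector outside $\IQ^d$ has no periodic points, and Theorem \ref{Theorem-C} shows that an arbitrarily small irrational drift can remove the obstruction.
This leaves the following problem.

\begin{question}
Let $d\geq 3$.
Is every pseudo-rotation in $\Homeo_0(\IT^d)$ with rotation vector in $\IR^d\setminus\IQ^d$ almost reducible?
Does this hold at least when the rotation vector is totally irrational?
\end{question}

By Theorem \ref{Theorem-B}(ii), there is no free hypersurface theorem for tori whose only hypothesis is that the rotation set lies in a small open set.
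A positive answer would thus have to use irrationality in a different way than the two-dimensional proofs do.

In the presence of fixed points, one may ask how far the two obstructions are from being complete.

\begin{question}
Let $M$ be a closed aspherical manifold of dimension at least five.
Can the almost trivial elements among the non-spreading homeomorphisms of $M$ be characterized by homotopy invariants relative to their sets of periodic points?
\end{question}


\end{document}
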